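\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{palatino}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\def\proof{\medskip\noindent{\bf Proof.} }
\def\qed{\hfill $\Box$}

\begin{document}

\title{A short proof of the uniform bound\\
for the largest critical value of $T_n^{(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_{n,k}$ be the modulus of the last local extremum of
$T_n^{(k)}/T_n^{(k)}(1)$, where $T_n$ is the Chebyshev polynomial.
Naidenov, Nikolov and Shadrin bounded $\tau_{n,k}$ uniformly in $n$ and $k$
by means of an explicit expansion of the Schaeffer--Duffin majorant.
We prove their theorem, in the slightly stronger form
$$
   \tau_{n,k}^2 < \Big(\frac{n^2}{k(k+1)}\Big)^{k}\binom{n+k}{n-k}^{-1},
   \qquad n\ge k+2\,,
$$
directly from the differential equation. One substitution both locates the
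extremum and compares its size with the values at the origin.
A few more lines give a later refinement due to Naidenov and Nikolov.
\end{abstract}


\section{Introduction and statement of the results}

This note is concerned with the ratio
$$
   \tau_{n,k}:=\frac{|T_n^{(k)}(\omega)|}{T_n^{(k)}(1)}\,,
   \qquad k\ge 1,\quad n\ge k+2\,,
$$
in which $T_n(\cos\theta)=\cos n\theta$ and $\omega=\omega_{n,k}$ denotes the
largest zero of $T_n^{(k+1)}$. Bounds for this ratio enter the proofs of
inequalities of Markov and Landau--Kolmogorov type.

We first recall what is known. The estimate $\tau_{n,1}\le\frac14$ for
$n\ge5$ goes back to Erd\H{o}s and Szeg\H{o} \cite{es}, and the estimate
$\tau_{n,k}\le\frac{1}{2k+1}$ to Eriksson \cite{e} and Nikolov \cite{n}.
Naidenov, Nikolov and Shadrin showed that $\tau_{n,k}$ is in general much
smaller. Their main estimate is the following one.

\begin{theorem}[{\cite[Theorem 1.4]{nns}}]\label{tA}
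If $k\ge1$ and $n\ge k+2$, then
\begin{align}
   \tau_{n,k}^2
   &\le \frac12\Big(1+\frac kn\Big)\Big(\frac nk\Big)^{2k}
        \binom{n+k}{n-k}^{-1} \label{A1}\\
   &\le \frac{e^2}{2\sqrt\pi}\;k^{1/2}\Big(1-\frac{k^2}{n^2}\Big)^{1/2}\,
        \frac{(2n)^{2k}(n-k)^{n-k}}{(n+k)^{n+k}}\,. \label{A2}
\end{align}
\end{theorem}

From it they obtain the decay rates $(2/e)^k$ for $n\ge k^{3/2}$ and
$n^{-m/2}$ for fixed $m=n-k$, as well as exponential decay when $k$ is
proportional to $n$.

The proof in \cite{nns} rests on the pointwise majorant of Schaeffer and
Duffin \cite{sd}, on Shadrin's explicit expansion of its square \cite{s},
and on Nikolov's bound for $\omega$ \cite{n}. Later, Naidenov and Nikolov
\cite{nn} reached a sharper estimate by combining these tools with Petras'
formula for Gaussian quadrature weights \cite{p} and Whipple's ${}_3F_2$
summation. Our purpose is to show that none of these five results is needed
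for Theorem~\ref{tA}.

\medskip
1) We derive Theorem~\ref{tA} from the following inequality. Its proof uses
only the differential equation and one recurrence relation for
ultraspherical polynomials.

\begin{theorem}\label{tB}
If $k\ge1$ and $n\ge k+2$, then
\begin{equation}\label{B}
   \tau_{n,k}^2 < \Big(\frac{n^2}{k(k+1)}\Big)^{k}\binom{n+k}{n-k}^{-1}.
\end{equation}
\end{theorem}

2) The same argument gives a short proof of the two-sided estimate of
Naidenov and Nikolov.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 1.6]{nn}}]\label{tC}
If $k\ge1$ and $n\ge k+2$, then
\begin{equation}\label{C}
   L\le\tau_{n,k}\le\frac{L}{(1-\omega^2)^{k/2}}\,,\qquad
   L:=\frac{(2k-1)!!}{(n-k+1)(n-k+3)\cdots(n+k-1)}\,.
\end{equation}
\end{theorem}

What we offer is the proofs: inequality \eqref{B} also follows from
\cite[Corollary 1.3]{nn}. Our tool is the classical monotone function of
Sonin and P\'olya \cite[\S7.31]{sz}. We apply it to the normal form of the
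equation for $T_n^{(k+1)}$, so that $\omega$ becomes a zero of the solution
under study.

\medskip
Section~2 contains the complete proof of Theorems~\ref{tA} and~\ref{tB}.
Theorem~\ref{tC} is proved in Section~3, and Section~4 collects some remarks.


\section{Proof of Theorems \ref{tA} and \ref{tB}}

Fix $n$ and $k$, and put
$$
   m:=n-k\,,\qquad N:=n^2-k^2=m(m+2k)\,.
$$
Let $p_j$ be the ultraspherical polynomial of degree $j$ with parameter $k$,
normalised by $p_j(1)=1$. It has the parity of $j$, and its zeros are simple
and lie in $(-1,1)$. We have
$$
   y:=T_n^{(k)}/T_n^{(k)}(1)=p_m\,,
$$
so that $\tau_{n,k}=|y(\omega)|$ and $0\le\omega<1$. In this normalisation,
the textbook formulae \cite[(4.7.5), (4.7.27)]{sz} read
\begin{gather}
   (1-x^2)\,y''=(2k+1)\,x\,y'-Ny\,, \label{ode}\\
   (1-x^2)\,p_j'=j\,(p_{j-1}-xp_j)=(j+2k)\,(xp_j-p_{j+1})\,,
   \qquad j\ge1\,. \label{rec}
\end{gather}

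\begin{lemma}\label{l}
We have
\begin{gather}
   1-\omega^2>\frac{k(k+1)}{n^2}\,, \label{zero}\\
   (1-\omega^2)^k\,\tau_{n,k}^2
   \le y(0)^2+\Big(1-\frac kN\Big)\frac{y'(0)^2}{N}\,. \label{size}
\end{gather}
\end{lemma}

\proof
With $x=\cos\theta$, set $v(\theta):=\sin^{k+1}\theta\;y'(x)$.
Differentiating twice in $\theta$, and each time removing $y''$ by
\eqref{ode}, we find
\begin{align*}
   v'(\theta) &=\sin^k\theta\,\big[Ny-kxy'\big]\,,\\
   v''(\theta)&=\sin^{k-1}\theta\,\big[k(k+1)x^2-(N-k)(1-x^2)\big]\,y'\,.
\end{align*}
The second formula says that
$$
   v''+Qv=0\,,\qquad Q(\theta):=n^2-\frac{k(k+1)}{\sin^2\theta}\,.
$$
Both claims come from the fact that $Q$ is strictly increasing on
$(0,\frac\pi2]$. Let $\theta_*:=\arccos\omega\in(0,\frac\pi2]$.

The function $v$ vanishes at $0$ and $\theta_*$ and is positive in between.
At a point of its maximum on $[0,\theta_*]$ we have $v''\le0$, hence $Q\ge0$.
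Therefore $Q(\theta_*)>0$, which is \eqref{zero}.

The function $E:=(v')^2+Qv^2$ satisfies $E'=Q'v^2\ge0$ on $(0,\frac\pi2]$.
Therefore
$$
   N^2(1-\omega^2)^k\,y(\omega)^2=E(\theta_*)
   \le E\big(\tfrac\pi2\big)=N^2y(0)^2+(N-k)\,y'(0)^2,
$$
which is \eqref{size}.
\qed

\medskip
{\bf Proof of Theorem~\ref{tB}.}
Put $q_j:=\frac{j}{j+2k}$. At $x=0$, relations \eqref{rec} give
$$
   p_{j+1}(0)=-q_j\,p_{j-1}(0)\,,\qquad y'(0)=m\,p_{m-1}(0)\,.
$$
As $p_0(0)=1$, $p_1(0)=0$ and $m^2/N=q_m$, it follows that
\begin{equation}\label{origin}
   y(0)^2+\frac{y'(0)^2}{N}=
   \begin{cases}
      (q_1q_3\cdots q_{m-1})^2, & m \text{ even},\\[1mm]
      (q_1q_3\cdots q_{m-2})^2\,q_m\,, & m \text{ odd}.
   \end{cases}
\end{equation}
Since $q_j^2<q_jq_{j+1}$, in both cases this is less than
$$
   q_1q_2\cdots q_m=\frac{m!\,(2k)!}{(m+2k)!}=\binom{n+k}{n-k}^{-1}.
$$
Now \eqref{size} and \eqref{zero} yield \eqref{B}.
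\qed

\medskip
{\bf Proof of Theorem~\ref{tA}.}
Because $(1+\frac1k)^k\ge2$, inequality \eqref{B} implies \eqref{A1}, even
without the factor $1+\frac kn$. The passage to \eqref{A2} is Stirling's
formula, as in \cite{nns}. The bounds
$\sqrt{2\pi}\le r!\,e^r r^{-r-1/2}\le e$ for $r\ge1$ give
$$
   \frac{(2k)!\,(n-k)!}{(n+k)!}
   \le\frac{e^2}{\sqrt{2\pi}}\Big(\frac{2k(n-k)}{n+k}\Big)^{1/2}\,
      \frac{(2k)^{2k}(n-k)^{n-k}}{(n+k)^{n+k}}\,,
$$
and we multiply both sides by $\frac{n+k}{2n}\big(\frac nk\big)^{2k}$.
\qed


\section{Proof of Theorem \ref{tC}}

By \eqref{ode}, the function $y^2+(1-x^2)(y')^2/N$ has the derivative
$4kx(y')^2/N$, so it increases on $[0,1]$ (cf.\ \cite[\S7.33]{sz}). Hence
\begin{equation}\label{low}
   \tau_{n,k}^2\ge y(0)^2+\frac{y'(0)^2}{N}\,.
\end{equation}
The numbers $L_j:=\prod_{i=1}^k\frac{2i-1}{j+2i-1}$ satisfy $L_0=1$,
$L_{j+1}=q_jL_{j-1}$ and $L_m=L$.

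If $m$ is even, then $y'(0)=0$, and $y(0)^2=L^2$ by \eqref{origin}. Thus
\eqref{low} and \eqref{size} are the two inequalities in \eqref{C}.

If $m$ is odd, then $y(0)=0$, and \eqref{origin} gives
$$
   \frac{y'(0)^2}{N}=L_{m-1}L_{m+1}=\frac{L^2}{R}\,,\qquad
   R:=\prod_{i=1}^k\Big(1-\frac{1}{(m+2i-1)^2}\Big)\,.
$$
Here
$$
   1>R\ge1-\sum_{i=1}^k\frac{1}{(m+2i-2)(m+2i)}
   =1-\frac12\Big(\frac1m-\frac1{m+2k}\Big)=1-\frac kN\,,
$$
and \eqref{C} follows again from \eqref{low} and \eqref{size}.
\qed


\section{Remarks}

\textbf{1.} The explicit formulae used in \cite{nns,nn} require $k$ to be an
integer, whereas the proof of Theorem~\ref{tB} does not. With $k=\lambda$ and
$n=m+\lambda$, it shows for every real $\lambda>0$ and every $m\ge2$ that the
last local extremum $\mu$ of $P_m^{(\lambda)}/P_m^{(\lambda)}(1)$ satisfies
$$
   \mu^2<\Big(\frac{(m+\lambda)^2}{\lambda(\lambda+1)}\Big)^{\lambda}
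         \binom{m+2\lambda}{m}^{-1}.
$$

\smallskip
\textbf{2.} The equation for $v$ is the usual normal form
\cite[(4.7.11)]{sz} with parameter $k+1$, and the proof of \eqref{zero} is a
standard convexity argument of Sturm type. At the zeros of $v$ in $(0,\pi)$,
the values $\sin^{2k+2}\theta/E(\theta)$ are proportional to the Gaussian
weights for that parameter \cite[(15.3.2)]{sz}. This is the link with
\cite{nn}. Inequalities and monotonicity properties of these weights were
studied by F\"orster and Petras \cite{fp}.

\smallskip
\textbf{3.} A better bound for $\omega$ can be inserted in \eqref{C} without
further work. Nikolov's inequality $1-\omega^2\ge(k+2)^2/n^2$ from \cite{n}
gives $\tau_{n,k}\le L\,\big(\frac{n}{k+2}\big)^k$, which is
\cite[Corollary 1.3]{nn}. We do not reprove that bound for $\omega$, nor the
asymptotic formulae of \cite{nns,nn}.

\smallskip
\textbf{4.} The inequality $\tau_{n+1,k}<\tau_{n,k}$ of
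\cite[Theorem 1.1]{nns} is a case of a theorem of Sz\'asz \cite{os}. It was
not used above, but it too follows quickly from \eqref{ode}--\eqref{rec}. We
keep the auxiliary function $f$ of the known proof (see \cite[\S2]{nns}) and
merely differentiate it directly. With $M:=m+2k$, these formulae give
$$
   p_{m+1}=xy-\frac{(1-x^2)\,y'}{M}\,,\qquad
   h:=\frac{p_{m+1}'}{m+1}=y+\frac{xy'}{M}\,,
$$
$$
   f:=y^2+\frac{(1-x^2)(y')^2}{M^2}=p_{m+1}^2+(1-x^2)h^2,\qquad
   f'=\frac{4k}{M}\,y'h\,.
$$
On $(\omega,1]$ both $y'$ and $y''$ are positive, so $h$ increases there from
$h(\omega)=y(\omega)<0$ to $h(1)>0$. Its only zero in this interval is thus
$\omega_{n+1,k}$, and $f'<0$ on $(\omega,\omega_{n+1,k})$. Hence
$\tau_{n+1,k}^2=f(\omega_{n+1,k})<f(\omega)=\tau_{n,k}^2$.


\end{document}
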